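# Integral tests and norming functions in the small time Chung-type LIL for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real Lévy process $X$ and every positive non-decreasing function $b$, we identify the almost sure value of $\liminf_{t\to0}\sup_{s\le t}|X_s|/b(t)$ by an integral test involving small deviation probabilities. If $X$ is symmetric, or more generally satisfies Wee's condition, the test also decides the critical case, and so extends Chung's integral test for Brownian motion. Finally, we give a necessary and sufficient condition on the Lévy triplet for a Chung-type law of the iterated logarithm to hold with some norming function.

## 1. Introduction

How slowly can a Lévy process $X$ move away from its starting point? A Chung-type law of the iterated logarithm (LIL) answers this question with a *norming function*, that is, a positive function $b$ such that
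$$\liminf_{t\to0}\frac{\|X\|_t}{b(t)}=1\quad\text{a.s.},\qquad\text{where }\|X\|_t:=\sup_{0\le s\le t}|X_s|.\tag{1.1}$$
Such laws are derived from the small deviation probabilities
$$p(t,r):=\mathbb P(\|X\|_t\le r).$$

Our starting point is the transfer theorem of Aurzada, Döring and Savov [2, Theorem 2.1]. They assume that, for small $t$ and $r$,
$$\lambda_1F(r)t\le-\log\mathbb P(\|X\|_t<r)\le\lambda_2F(r)t,\tag{1.2}$$
where $F$ increases to infinity at zero. They also impose a condition that limits the asymmetry of $X$. With $b_\lambda(t):=F^{-1}(\log|\log t|/(\lambda t))$, they show that the lower limit in (1.1) is at least $1$ for $b_\lambda$ with $\lambda<\lambda_1$, and at most $1$ for $b_\lambda$ with $\lambda>\lambda_2$. Their Theorem 2.2 replaces the asymmetry condition by a doubling condition on $b_\lambda$, but loses the limiting constant.

The subject goes back to Chung [7], whose work contains an exact integral test in the Brownian case. Stable processes were treated by Taylor [16] and Breiman [4], subordinators by Fristedt and Pruitt [10], and symmetric processes by Dupuis [8]. Wee [17] (see also [18]) worked under the condition that, for some $\theta,T>0$,
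$$\mathbb P(X_t\ge0)\ge\theta\quad\text{and}\quad\mathbb P(X_t\le0)\ge\theta,\qquad0<t\le T.\tag{W}$$
We write it with weak inequalities, so that it covers every symmetric process.

After [2], Knopova and Schilling [13] considered Lévy-type processes, and Cho, Kim and Lee [6] considered general Markov processes. The latter assume two-sided exponential bounds for exit times, much like (1.2). They show that $\liminf\phi(\|X\|_t)\log|\log t|/t$ is a positive finite constant, where $\phi$ is the mean exit time. To pass to (1.1) they need an additional scaling condition.

For random walks at large times, Zhang [19] gave a test that determines the lower limit of the normalized walk up to a constant factor. Einmahl and Mason [9] proved a Chung-type law for suitably centred walks. The existence of norming sequences was characterized by Pruitt [15] for positive summands, and by Kesten [11] when the centring may be chosen freely.

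We go beyond the results for Lévy processes in three ways.

- We remove all hypotheses from the transfer theorem. Neither (1.2) nor any symmetry or regularity condition is needed, and no constant is lost.
- Under (W), we determine exactly which non-decreasing functions $b$ satisfy $\|X\|_t\le b(t)$ for arbitrarily small $t$.
- We characterize, through the Lévy triplet, the processes for which (1.1) can be achieved. This is a small time, uncentred counterpart of the theorems of Pruitt and Kesten, which suggested the form of our criterion.

Section 2 states the results, Section 3 applies them to concrete processes, and Section 4 contains the proofs.

Throughout, $X$ is a real Lévy process, not identically zero, with triplet $(\gamma,\sigma^2,\Pi)$ relative to the truncation $\mathbf 1_{|x|\le1}$. For $r>0$ put $\bar\Pi(r):=\Pi([-r,r]^c)$ and
$$V(r):=\sigma^2+\int_{|x|\le r}x^2\,\Pi(dx),\qquad\gamma_r:=\gamma+\int x\,(\mathbf 1_{|x|\le r}-\mathbf 1_{|x|\le1})\,\Pi(dx),$$
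$$K(r):=\frac{V(r)}{r^2}+\frac{|\gamma_r|}{r},\qquad h(r):=\bar\Pi(r)+K(r).$$
Thus $h>0$ is the function of Pruitt [14]. We write $f\approx g$ if $f/g$ is bounded away from $0$ and $\infty$, and $f\sim g$ if $f/g\to1$. The letters $c,C$ denote positive finite constants that may change from line to line.

## 2. Main results

For a non-decreasing function $b:(0,1]\to(0,\infty)$, define
$$I(b):=\int_0^1\Big(\frac1t+h(b(t))\Big)\,p(t,b(t))\,dt .$$
Whether $I(b)$ is finite depends only on $b$ near zero. The integral is modelled on Chung's test and on the Robbins–Siegmund series for partial maxima; see Klass [12].

**Theorem 2.1.** *Let $X$ be any Lévy process and let $b$ be positive and non-decreasing. Almost surely, $\liminf_{t\to0}\|X\|_t/b(t)$ is at least $1$ if $I(b)<\infty$, and at most $1$ if $I(b)=\infty$. Consequently, with $\inf\emptyset=\infty$,*
$$\liminf_{t\to0}\frac{\|X\|_t}{b(t)}=\inf\{a>0:\ I(ab)=\infty\}\qquad\text{a.s.}$$

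**Remark 2.1.** Monotonicity of $b$ is no restriction. If a positive function $b$ is unbounded in every neighbourhood of zero, the lower limit is $0$. Otherwise, since $\|X\|_t$ is non-decreasing, replacing $b(t)$ by $\sup_{s\le t}b(s)$ does not change the lower limit.

The following special case contains Theorems 2.1 and 2.2 of [2]. It needs neither of their side conditions, and it includes the endpoint $\lambda_2$.

**Corollary 2.1.** *Let $X$ be any Lévy process and let $b$ be positive and non-decreasing.*

1. *If $\mathbb P(\|X\|_t<b(t))\le|\log t|^{-\beta}$ for some $\beta>1$ and all small $t$, then $\liminf_{t\to0}\|X\|_t/b(t)\ge1$ a.s.*
2. *If $p(t,b(t))\ge c/|\log t|$ for all small $t$, then $\liminf_{t\to0}\|X\|_t/b(t)\le1$ a.s.*

*In particular, (1.2) alone implies that, for every $\lambda_1'<\lambda_1$,*
$$1\le\liminf_{t\to0}\frac{\|X\|_t}{b_{\lambda_1'}(t)}\quad\text{and}\quad\liminf_{t\to0}\frac{\|X\|_t}{b_{\lambda_2}(t)}\le1\qquad\text{a.s.}$$

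When the lower limit equals $1$, Theorem 2.1 does not say whether $\|X\|_t$ actually falls below $b(t)$. Under Wee's condition, the same integral decides this.

**Theorem 2.2.** *Assume (W), and let $b$ be positive and non-decreasing. Then*
$$\mathbb P\big(\|X\|_t\le b(t)\text{ for arbitrarily small }t>0\big)=\begin{cases}0,&I(b)<\infty,\\1,&I(b)=\infty.\end{cases}$$

**Remark 2.2.** No test of the form $\int_0\Psi(t,b(t))\,dt$ can decide this event for all Lévy processes. Take $X_t=t$, and let $b(t)=2^{-n}$ on $[2^{-n},2^{-n+1})$. The event occurs for $b$ but not for its left-continuous version, although the two functions differ only on a countable set.

Next we decide when a norming function exists. Put
$$R(r):=h(r)/K(r)\in[1,\infty].$$

**Theorem 2.3.** *There is a positive function $b$ satisfying (1.1) if and only if*
$$\int_0^1e^{-AR(r)}\,\frac{dr}{r}=\infty\qquad\text{for every }A>0.\tag{2.1}$$
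*In that case $b$ can be chosen non-decreasing. If (2.1) fails, then for every positive non-decreasing $b$ the lower limit in (1.1) is a.s. $0$ or $\infty$, according as $I(b)=\infty$ or $I(b)<\infty$.*

The function constructed in the proof is a step function defined through $p$. We do not claim a closed form for it.

Finally, we express the test through the triplet. Let
$$\Lambda_r(z):=\gamma_rz+\frac{\sigma^2z^2}{2}+\int_{|x|\le r}(e^{zx}-1-zx)\,\Pi(dx),$$
$$Q(t,r):=\sup_{z\in\mathbb R}\Big\{t\big(\bar\Pi(r)-\Lambda_r(z)+r^{-2}\Lambda_r''(z)\big)-r|z|\Big\}\in[0,\infty].$$
The next estimate refines the Esscher transform method of Aurzada and Dereich [1]. Unlike [2, Proposition 2.1], it loses constants only in the radius. It has no factor in front of the exponent and no error term that must be shown to be negligible.

**Proposition 2.1.** *There is a universal constant $C_0$ such that, for every Lévy process and all $t,r>0$,*
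$$e^{-Q(t,r/11)}\le p(t,r)\le2e^{-Q(t,C_0r)}.$$
*The function $Q$ is non-increasing in $r$. If $X$ is symmetric, then $Q(t,r)=th(r)$.*

Inserting this into Theorem 2.1 gives the lower limit, up to universal factors, from the triplet alone.

**Corollary 2.2.** *For any Lévy process and any positive non-decreasing $b$, let*
$$a_*:=\inf\Big\{a>0:\int_0^1\Big(\frac1t+h(b(t))\Big)e^{-Q(t,ab(t))}\,dt=\infty\Big\}.$$
*Then $a_*/C_0\le\liminf_{t\to0}\|X\|_t/b(t)\le11a_*$ a.s.*

## 3. Explicit results for concrete processes

Condition (2.1) can fail only for processes with very few small jumps.

**Corollary 3.1.** *A norming function exists whenever $h$ is not slowly varying at zero. In particular, it exists for every Lévy process of unbounded variation.*

*Proof.* We show in the proof of Theorem 2.3 that $h$ is slowly varying if (2.1) fails. In that case $h(r)=o(r^{-1/2})$, which forces $\sigma=0$ and $\int_{|x|\le1}|x|\,\Pi(dx)<\infty$. ∎

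The borderline lies inside the slowly varying class.

**Corollary 3.2.** *Let $X$ be symmetric with $\sigma=0$. Suppose that, for some $\beta>0$ and all small $r$,*
$$\bar\Pi(r)=\exp\big(|\log r|/(\log|\log r|)^{\beta}\big).$$
*Then a norming function exists if and only if $\beta<1$.*

*Proof.* Write $\ell=|\log r|$. The function $-r\bar\Pi'(r)\sim\bar\Pi(r)(\log\ell)^{-\beta}$ is slowly varying, so Karamata's theorem gives $R(r)\sim2(\log\ell)^\beta$. The integral $\int^\infty\exp(-A(\log\ell)^\beta)\,d\ell$ diverges for all $A$ exactly when $\beta<1$. ∎

Theorem 2.2 also yields second order terms.

**Corollary 3.3.** *Let $X$ be symmetric $\alpha$-stable, $0<\alpha\le2$, and let $c_\alpha$ be its principal Dirichlet eigenvalue on $(-1,1)$. Then*
$$\limsup_{t\to0}\frac{c_\alpha t\|X\|_t^{-\alpha}-\log|\log t|}{\log\log|\log t|}=2\qquad\text{a.s.}$$

*Proof.* We have $h(r)\approx r^{-\alpha}$ and $p(t,r)\approx\exp(-c_\alpha tr^{-\alpha})$. The latter is classical for $\alpha=2$, and follows from [5, Theorem 1.1] and scaling for $\alpha<2$. Put
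$$\varphi_\beta(t):=\log|\log t|+\beta\log\log|\log t|,\qquad b(t):=(c_\alpha t/\varphi_\beta(t))^{1/\alpha}.$$
Then $I(b)$ is finite if and only if $\int_0\varphi_\beta e^{-\varphi_\beta}\,dt/t$ is finite, that is, if and only if $\beta>2$. Apply Theorem 2.2. ∎

A Variance-Gamma process is a Brownian motion with drift $\mu\in\mathbb R$, time-changed by an independent Gamma process. It equals the sum of its jumps, and its Lévy density is $\nu|x|^{-1}e^{-c_\pm|x|}$ on $\pm x>0$, for some $\nu,c_\pm>0$. For $\mu=0$, the bounds in [2, Corollary 3.7] leave a constant in the exponent undetermined.

**Corollary 3.4.** *A Variance-Gamma process has no norming function. If $b$ is positive and non-decreasing with $b(0+)=0$, the lower limit in (1.1) is $0$ or $\infty$ according as*
$$\int_0\Big(\frac1t+|\log b(t)|\Big)\,b(t)^{2\nu t}\,dt$$
*diverges or converges. Moreover,*
$$\limsup_{t\to0}\frac{2\nu t\,\big|\log\|X\|_t\big|-\log|\log t|}{\log\log|\log t|}=2\qquad\text{a.s.}$$

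*Proof.* On $(0,1]$ the function $K$ is bounded and $\bar\Pi(r)=2\nu|\log r|+O(1)$. So (2.1) fails. By Lemma 4.5 below, $p(t,r)\approx r^{2\nu t}$ uniformly for small $t$ and $r$, and the test follows from Theorem 2.3. For the last claim, take $b(t)=\exp(-\varphi_\beta(t)/(2\nu t))$ and argue as in Corollary 3.3. ∎

**Remark 3.1.** Corollary 3.4 holds for every $\mu$. The linear rate stated for $\mu\ne0$ in [2, Corollary 3.7] presupposes a non-zero effective drift, which these processes do not have. The example also shows that Theorem 1 in the arXiv version of [13] needs an additional hypothesis for slowly varying symbols, such as the scaling condition of [6].

## 4. Proofs

We use two consequences of the independence and stationarity of increments:
$$p(s,\rho)\,p(t,r)\le p(s+t,\rho+r),\tag{4.1}$$
$$\mathbb P(\|X\|_s\le\rho,\ \|X\|_t\le r)\le p(s,\rho)\,p(t-s,\rho+r),\qquad s\le t.\tag{4.2}$$

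Let $X^{(r)}$ be $X$ with its jumps of modulus greater than $r$ removed. Then $X^{(r)}_t-\gamma_rt$ is a martingale with variance $V(r)t$, and
$$p(t,\rho)\ge e^{-t\bar\Pi(r)}\,\mathbb P(\|X^{(r)}\|_t\le\rho),\qquad\text{with equality if }2\rho\le r.\tag{4.3}$$

It is convenient to work with the non-increasing function $H(r):=\sup_{s\ge r}h(s)$. The first lemma is essentially due to Pruitt [14]. We include a proof for completeness.

**Lemma 4.1.** *For $a\ge1$ and $r>0$,*
$$h(ar)\le2h(r),\qquad h(r)\le2a^2h(ar),\qquad K(r)\le2a^2K(ar).\tag{4.4}$$
*Hence $h\le H\le2h$ and $H(r)\le2a^2H(ar)$. Moreover, there is a universal $\kappa\in(0,1)$ such that, for all $t,r>0$,*
$$1-4tH(r)\le p(t,r)\le2e^{-\kappa tH(r)}.\tag{4.5}$$

*Proof.* The function
$$h_0(r):=\bar\Pi(r)+\frac{V(r)}{r^2}=\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{x^2}{r^2}\Big)\Pi(dx)$$
satisfies $h_0(ar)\le h_0(r)\le a^2h_0(ar)$. Also $|\gamma_{ar}-\gamma_r|\le\min\{ar\bar\Pi(r),\,V(ar)/r\}$. These bounds give (4.4).

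The lower bound in (4.5) is trivial if $t|\gamma_r|>r/2$. Otherwise, Kolmogorov's inequality gives $1-p(t,r)\le t\bar\Pi(r)+4tV(r)/r^2$.

For the upper bound, let $\tau$ and $\tau'$ be the exit times of $X$ and $Z:=X^{(2r)}$ from $[-r,r]$. Then $\tau$ is at most $\tau'$, and at most the time of the first jump of modulus greater than $2r$. For $S=\tau'\wedge t$ we have $|Z_S|\le3r$ and
$$\mathbb EZ_S=\gamma_{2r}\mathbb ES,\qquad\mathbb EZ_S^2=V(2r)\,\mathbb ES+2\gamma_{2r}\,\mathbb E\int_0^SZ_s\,ds.$$
Hence $|\gamma_{2r}|\mathbb E\tau\le3r$ and $V(2r)\mathbb E\tau\le15r^2$. Together with $\bar\Pi(2r)\mathbb E\tau\le1$, this gives $h(2r)\mathbb E\tau\le7$.

Applying this with $2r$ in place of $r$ shows that $p(v,2r)\le1/2$ for $v=14/h(4r)$. By (4.2), $p(nv,r)\le2^{-n}$ for all $n$. Since $H(r)\le64h(4r)$, the upper bound follows. ∎

Given $b$, we write from now on
$$w(t):=\frac1t+H(b(t)).$$
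This function is decreasing. By (4.4), for each $a>0$, $I(ab)$ is finite if and only if $\int_0w(t)\,p(t,ab(t))\,dt$ is finite.

The divergence parts of both tests use a continuous form of the second moment Borel–Cantelli lemma.

**Lemma 4.2.** *Let $D_t\in\sigma(X_s:s\le t)$, $0<t\le t_*$, be a jointly measurable family of events, and put $q(t):=\mathbb P(D_t)$. Assume that $\int_0wq=\infty$. Assume also that, for all $0<t'<t''\le t_*$, with $m:=\int_{t'}^{t''}wq$,*
$$\iint_{t'<s<t<t''}w(s)w(t)\,\mathbb P(D_s\cap D_t)\,ds\,dt\le C(m+m^2).\tag{4.6}$$
*Then almost surely $D_t$ occurs for arbitrarily small $t$.*

*Proof.* By the Cauchy–Schwarz inequality, $\int_{t'}^{t''}w(t)\mathbf 1_{D_t}\,dt$ is positive with probability at least $m^2/(2C(m+m^2))$. Let $t'\to0$ and then $t''\to0$. With probability at least $1/(2C)$, we get $\int_0^{t''}\mathbf 1_{D_t}\,dt>0$ for all $t''$. By Blumenthal's zero–one law, this probability equals $1$. ∎

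**Proof of Theorem 2.1.** Fix $\varepsilon\in(0,1)$ and put $\delta=\varepsilon^2/32$. By Lemma 4.1,
$$p(v,\varepsilon b(t))\ge\tfrac12\qquad\text{whenever }v\le2\delta/w(t).\tag{4.7}$$

*Step 1: the case $I(b)<\infty$.* Define $1=t_0>t_1>\cdots$ by $\int_{t_{k+1}}^{t_k}w=\delta$. Then $t_k\to0$. Since $w$ is decreasing,
$$(t-t_{k+1})\,w(t)\le2\delta\qquad\text{for }t\in[t_k,t_{k-1}].\tag{4.8}$$
For such $t$, (4.1) and (4.7) give $p(t_{k+1},(1-\varepsilon)b(t_k))\le2p(t,b(t))$. Integrating against $w$ and summing over $k$,
$$\sum_{k\ge1}p\big(t_{k+1},(1-\varepsilon)b(t_k)\big)\le\frac2\delta\int_0^1w(t)\,p(t,b(t))\,dt<\infty.$$
By the Borel–Cantelli lemma, almost surely, for all large $k$ and all $t\in[t_{k+1},t_k]$,
$$\|X\|_t\ge\|X\|_{t_{k+1}}>(1-\varepsilon)b(t_k)\ge(1-\varepsilon)b(t).$$

*Step 2: the case $I(b)=\infty$.* We separate off a short initial piece of the path. Let $u(t):=\delta/w(t)<t$, and define
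$$G_t:=\Big\{\sup_{u(t)\le v\le t}|X_v-X_{u(t)}|\le b(t)\Big\},\qquad D_t:=\{\|X\|_{u(t)}\le\varepsilon b(t)\}\cap G_t.$$
On $D_t$ we have $\|X\|_t\le(1+\varepsilon)b(t)\le2b(t)$. By independence and (4.7),
$$q(t):=\mathbb P(D_t)\ge\tfrac12\mathbb P(G_t)\ge\tfrac12p(t,b(t)).$$
Hence $\int_0wq=\infty$, and it remains to verify (4.6). For $s<t$ write
$$x:=w(s)/w(t),\qquad y:=(t-s)w(t).$$
We split the domain of integration into three parts.

(a) *$s\le u(t)$.* The events $D_s$ and $G_t$ are independent, so $\mathbb P(D_s\cap D_t)\le2q(s)q(t)$. This part contributes at most $m^2$.

(b) *$s>u(t)$ and $x\ge y$.* The event $D_s$ implies $\{\|X\|_{u(t)}\le2b(s)\}$, which is independent of $G_t$. Moreover,
$$u(t)H(b(s))=\delta x-u(t)/s\ge\delta x-1.$$
Lemma 4.1 therefore gives $\mathbb P(D_s\cap D_t)\le Ce^{-cx}q(t)$, and so
$$w(s)\,\mathbb P(D_s\cap D_t)\le Cq(t)\,w(t)\,xe^{-cx}\le Cq(t)\,w(t)\,e^{-c(t-s)w(t)/2}.$$
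The integral of the right-hand side over $s<t$ is at most $Cq(t)$. This part contributes at most $Cm$.

(c) *$s>u(t)$ and $x<y$.* Considering the increments after time $s$, and using $(t-s)H(b(t))\ge y-1$, we get
$$\mathbb P(D_s\cap D_t)\le q(s)\,p(t-s,4b(t))\le Cq(s)e^{-cy}.$$
Since $y^2>xy=(t-s)w(s)$ and $w(t)\le w(s)$,
$$w(t)\,\mathbb P(D_s\cap D_t)\le Cq(s)\,w(s)\,e^{-c\sqrt{(t-s)w(s)}}.$$
The integral of the right-hand side over $t>s$ is at most $Cq(s)$. This part also contributes at most $Cm$.

Lemma 4.2 now shows that the lower limit is at most $1+\varepsilon$. Letting $\varepsilon\to0$ in both steps proves the first assertion. Applying it to the functions $ab$ gives the formula. ∎

**Proof of Corollary 2.1.** In part 2, $I(b)\ge c\int_0dt/(t|\log t|)=\infty$.

In part 1, fix $a<1$ and $\zeta\in(1/\beta,1)$, and write $p=p(t,ab(t))$. If $p>0$, then (4.5) gives $th(ab(t))\le\kappa^{-1}\log(2/p)$. For small $t$, the integrand of $I(ab)$ is thus at most $Cp^\zeta/t\le Ct^{-1}|\log t|^{-\beta\zeta}$, so $I(ab)<\infty$. Apply Theorem 2.1 and let $a\uparrow1$.

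Under (1.2), part 1 applies to $b_{\lambda_1'}$ with $\beta=\lambda_1/\lambda_1'$, and part 2 applies to $b_{\lambda_2}$. ∎

For Theorem 2.2 we may no longer change the radius by a factor $1\pm\varepsilon$. The next two lemmas replace that device. In both we assume (W) and $H(0+)=\infty$, and we fix $r_0$ with $H(r_0)\ge1/T$. Constants do not depend on $t$ or $r$.

**Lemma 4.3.** *There are constants $A_0,\eta,c,C>0$ such that the following hold for $X$ and for $-X$.*

1. *$p(t,r)\ge ce^{-CtH(r)}$ for $t\ge0$ and $r\le r_0$.*
2. *$\mathbb P(X_t\ge r)\ge\theta^2/4$ if $t\le T$ and $tH(r)\ge A_0$.*
3. *$\mathbb P(\sup_{s\le t}X_s\le r)\le C(tH(r))^{-\eta}$ for $t\le T$ and $r>0$.*

*Proof.* 1. This is the usual steering argument; see, for example, [13]. Let $v=\theta/(64H(r))\le T$. By (W) and Lemma 4.1, both events $\{\|X\|_v\le r/2,\ \pm X_v\ge0\}$ have probability at least $\theta/2$. On each successive time interval of length $v$, require the event whose sign points towards the origin. The process then lies in $[-r/2,r/2]$ at multiples of $v$, and in $[-r,r]$ in between. Hence $p(nv,r)\ge(\theta/2)^n$.

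2. By Lemma 4.1, we can choose $A_0$ so that $tH(r)\ge A_0$ implies $p(t,2r)\le\theta/2$. Then $\mathbb P(\|X\|_t>2r,\ X_t\ge0)\ge\theta/2$. On this event, either $X$ exceeds $2r$, or it passes below $-2r$ and afterwards rises by at least $2r$. The strong Markov property gives $2\,\mathbb P(\sup_{s\le t}X_s>r)\ge\theta/2$. Applying (W) after the first passage above $r$ proves the claim.

3. We may assume $tH(r)\ge A_0$. Let $\mathbf e$ be an independent exponential time with mean $t$. The Wiener–Hopf factorization [3, Chapter VI] states that
$$\mathbb E\exp\Big(-\frac1r\sup_{s\le\mathbf e}X_s\Big)=\exp\Big(-\int_0^\infty e^{-s/t}\,\mathbb E\big[1-e^{-X_s/r};\,X_s>0\big]\frac{ds}{s}\Big).$$
The left-hand side is at least $e^{-1}(1-e^{-1})\,\mathbb P(\sup_{s\le t}X_s\le r)$. On the right, restrict the integral to $A_0/H(r)\le s\le t$ and use part 2. This bounds the right-hand side by $(tH(r)/A_0)^{-\eta}$, where $\eta=e^{-1}(1-e^{-1})\theta^2/4$. ∎

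The key estimate says that surviving for an additional time $1/H(r)$ costs only a constant factor, however long the process has already survived.

**Lemma 4.4.** *There is a constant $C$ such that $p(t,r)\le C\,p(t+1/H(r),\,r)$ for all $t\ge0$ and $r\le r_0$.*

*Proof.* Put $u=1/H(r)\le T$. For $j\ge1$, let $\rho_j$ be the largest of the numbers $r/2,r/4,\dots$ with $uH(\rho_j)\ge8^j$. Since $H(\rho)\le8H(2\rho)$,
$$8^j\le uH(\rho_j)\le8^{j+1}.$$
Define
$$g_j:=\inf_{|x|\le r-\rho_j}\mathbb P(\|x+X\|_{2u}\le r).$$

*Step 1: $g_j$ decays at most geometrically.* Let $v=A_08^{-j}u$, with $j$ so large that $v\le u$. Then $vH(\rho_j)\ge A_0$ and $vH(\rho_{j+1})\le64A_0$.

The events $\{\sup_{s\le v}X_s\le\rho_{j+1}\}$ and $\{X_v\le-\rho_j\}$ are both decreasing in the increments of $X$. By Harris' inequality, applied on dyadic time grids and passed to the limit, they are positively correlated. By parts 1 and 2 of Lemma 4.3, their intersection has probability at least $2c_1$, where $c_1\in(0,1)$ depends on neither $j$ nor $r$. Furthermore, for a suitable $j_0$ independent of $r$,
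$$\mathbb P(\|X\|_v>r/2)\le32A_08^{-j}\le c_1,\qquad j\ge j_0.$$

Let $j\ge j_0$ and $x\in[0,r-\rho_{j+1}]$. With probability at least $c_1$, the path $x+X$ stays in $[-r,r]$ up to time $v$ and lies in $[-r/2,r-\rho_j]$ at time $v$. Negative $x$ are handled by considering $-X$. Hence $g_{j+1}\ge c_1g_j$.

By Lemma 4.3(1), $g_{j_0}\ge p(2u,\rho_{j_0})\ge c$. Therefore $g_j\ge c_2c_1^j$ for $j\ge j_0$, with $c_2$ independent of $r$.

*Step 2: staying near the boundary is far less likely.* The set $\Gamma_j:=\{x:r-\rho_j<|x|\le r\}$ consists of two intervals of length $\rho_j$. Points in different intervals are more than $r$ apart. If a path stays in $\Gamma_j$ during a time interval of length $4^{-j}u$, its maximal displacement there is either at most $\rho_j$ or greater than $r$. By (4.5), this has probability at most $2e^{-\kappa2^j}+4^{1-j}$, which is at most $1/2$ for large $j$.

Thus, from any starting point, the probability of staying in $\Gamma_j$ for a time $u$ is at most $2^{-4^j}$. Fix a large $j\ge j_0$, independent of $r$, such that $2^{-4^j}\le g/4$, where $g:=c_2c_1^j$.

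*Step 3: a recursion.* Let $t\ge u$. On $\{\|X\|_t\le r\}$, either $X$ stays in $\Gamma_j$ throughout $[t-u,t]$, or
$$S:=\inf\{s\ge t-u:\ |X_s|\le r-\rho_j\}\le t.$$
The strong Markov property at $S$ gives $g\,\mathbb P(S\le t,\ \|X\|_S\le r)\le p(t+u,r)$. Combining this with Step 2,
$$p(t,r)\le\frac1g\,p(t+u,r)+\frac g4\,p(t-u,r).\tag{4.9}$$

We claim that $p(t,r)\le(2/g)\,p(t+u,r)$ for all $t\ge0$. For $t\le u$ this holds because $p(2u,r)\ge g$. If it holds at $t-u$, then the last term in (4.9) is at most $p(t,r)/2$, so it holds at $t$. The claim follows by induction. ∎

**Proof of Theorem 2.2.** Put $D_t:=\{\|X\|_t\le b(t)\}$ and $q(t):=p(t,b(t))$. If $b(0+)>0$ or $H(0+)<\infty$, then $q(t)\to1$ by (4.5). In that case $I(b)=\infty$ and the event in the theorem has probability $1$. So assume $b(0+)=0$ and $H(0+)=\infty$.

*Step 1: the case $I(b)<\infty$.* Define $t_k$ as in the proof of Theorem 2.1, now with $\delta=1/2$. By (4.8) and Lemma 4.4, for large $k$ and $t\in[t_k,t_{k-1}]$,
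$$p(t_{k+1},b(t_k))\le p(t_{k+1},b(t))\le Cq(t).$$
Hence $\sum_kp(t_{k+1},b(t_k))<\infty$. As before, almost surely $\|X\|_t>b(t)$ for all small $t$.

*Step 2: the case $I(b)=\infty$.* If $\limsup_{t\to0}q(t)>0$, the claim follows from Fatou's lemma and Blumenthal's law. Otherwise, choose $t_*\le T\wedge1$ with $b(t_*)\le r_0$ and $q\le1/2$ on $(0,t_*]$.

Put $L(t):=tw(t)\ge1$. By (4.5) and Lemma 4.3(1), for $t\le t_*$,
$$tH(b(t))\ge\tfrac18,\qquad ce^{-C_1L(t)}\le q(t)\le Ce^{-\kappa L(t)}.\tag{4.10}$$
By (4.2) and Lemma 4.1, for $s<t$,
$$\mathbb P(D_s\cap D_t)\le q(s)\,p(t-s,b(s)+b(t))\le Cq(s)e^{-c(t-s)w(t)}.\tag{4.11}$$
Fix $A\ge\max\{4C_1/\kappa,\ 1+C_1/\eta\}$. We verify (4.6) on four regions.

(a) *$t\le2s$ and $w(s)>Aw(t)$.* Here $L(s)\ge AL(t)/2$. By (4.10),
$$w(s)\,\mathbb P(D_s\cap D_t)\le\frac Cs\,L(s)e^{-\kappa L(s)}\le\frac Cs\,e^{-\kappa AL(t)/4}\le\frac Cs\,q(t).$$
Integrating over $s\in[t/2,t]$ shows that this region contributes at most $Cm$.

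(b) *$t\le2s$ and $w(s)\le Aw(t)$.* By (4.11),
$$w(t)\,\mathbb P(D_s\cap D_t)\le Cq(s)\,w(s)\,e^{-c(t-s)w(s)/A}.$$
Integrating over $t$ shows that the contribution is at most $Cm$.

(c) *$2s<t<se^{AL(t)}$.* By (4.11),
$$w(t)\,\mathbb P(D_s\cap D_t)\le\frac{Cq(s)}{t}\,L(t)e^{-cL(t)/2}\le\frac{Cq(s)}{t}\Big(\frac st\Big)^{c/(4A)}.$$
Integrating over $t$ again gives a contribution of at most $Cm$.

(d) *$t\ge se^{AL(t)}$.* Put $u:=1/(2w(t))=t/(2L(t))$. Since $e^L\ge2L$, we have $s\le u$. Therefore
$$s+u\le1/w(t)\le\min\{t,\ 1/H(b(t))\}.$$
Suppose that $\|X\|_{t-s}\le b(t)+b(s)$ but $\|X\|_{t-s-u}>b(t)$. Then, during the time $u$ after its exit from $[-b(t),b(t)]$, the process moves outwards by at most $b(s)$. By the strong Markov property and Lemma 4.3(3),
$$p(t-s,b(t)+b(s))\le p(t-s-u,b(t))+C\big(uH(b(s))\big)^{-\eta}.$$
The first term on the right is at most $Cq(t)$ by Lemma 4.4. By (4.10),
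$$uH(b(s))\ge\frac{u}{8s}\ge\frac{e^{(A-1)L(t)}}{16},$$
so the second term is at most $Ce^{-C_1L(t)}\le Cq(t)$. The first inequality in (4.11) now gives $\mathbb P(D_s\cap D_t)\le Cq(s)q(t)$. This region contributes at most $Cm^2$.

Lemma 4.2 completes the proof. ∎

We return to general Lévy processes. The proof of Theorem 2.3 uses the following estimates.

**Lemma 4.5.** *For all $t,r>0$,*
$$p(t,r/2)\le2e^{-t\bar\Pi(r)-\kappa tK(r)}.$$
*If $B\ge2$ and $tK(r)\le B$, then*
$$p(t,2Br)\ge\tfrac12e^{-t\bar\Pi(r)}.$$

*Proof.* Pruitt's function of $X^{(r)}$ takes the value $K(r)$ at $r$. So the first bound follows from (4.3) and from (4.5) applied to $X^{(r)}$.

For the second bound, $t|\gamma_r|\le Br$. Kolmogorov's inequality then gives $\mathbb P(\|X^{(r)}\|_t>2Br)\le tV(r)/(Br)^2\le1/2$. Now use (4.3). ∎

**Proof of Theorem 2.3.** Let $r_k=2^{-k}$ and $R_k=R(r_k)$. By (4.4),
$$R_k/16\le R(r)\le16R_{k+1}\qquad\text{for }r\in(r_{k+1},r_k].\tag{4.12}$$
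Thus (2.1) holds if and only if $\sum_ke^{-AR_k}=\infty$ for all $A>0$.

*Step 1: necessity.* Suppose that $\sum_ke^{-AR_k}<\infty$ for some $A\ge1$. Then $R(r)\to\infty$ as $r\to0$, so $h\sim\bar\Pi$. For $a\ge1$ we have
$$0\le\bar\Pi(r)-\bar\Pi(ar)\le a^2K(ar).\tag{4.13}$$
It follows that $\bar\Pi$ and $h$ are slowly varying at zero.

Let $b$ be non-decreasing with $I(b)<\infty$, so that $b(0+)=0$. We show that $I(2b)<\infty$. Put $B=64A/\kappa$, and for $a>0$ let
$$E_a:=\{t:\ tK(ab(t))>B\}.$$

Fix $a$, let $t\in E_a$ be small, and choose $k$ with $ab(t)\in(r_{k+1},r_k]$. By slow variation, $h(ab(t))$, $h(b(t))$ and $h(2b(t))$ all lie within a factor $2$ of $h_k:=h(r_k)$. By (4.12),
$$th_k\ge\tfrac12BR(ab(t))\ge BR_k/32\ge1.$$
In particular $w(t)\le5h_k$. Using (4.5), for sufficiently small $t_*$,
$$\int_{E_a\cap(0,t_*]}w(t)\,p(t,2b(t))\,dt\le\sum_k\int_{th_k\ge BR_k/32}10h_ke^{-\kappa th_k/2}\,dt=\frac{20}{\kappa}\sum_ke^{-AR_k}<\infty.$$

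Now let $a=1/(2B)$ and $t\notin E_a\cup E_4$. By Lemma 4.5 and (4.13),
$$\frac{p(t,2b(t))}{p(t,b(t))}\le4\exp\big(t\bar\Pi(ab(t))-t\bar\Pi(4b(t))\big)\le4e^{16B/a^2}.$$
Hence $I(2b)<\infty$.

Consequently, for any non-decreasing $b$, the integral $I(ab)$ is finite either for all $a>0$ or for none. Theorem 2.1 gives the last assertion of Theorem 2.3. By Remark 2.1, no positive function satisfies (1.1).

In the remaining steps we assume (2.1).

*Step 2: scales on which $K$ is bounded do not matter.* Let $S_n:=\sum_{k=0}^nK(r_k)$. Summing geometric series gives
$$\sum_{k\le n}\frac{V(r_k)}{r_k^2}\le\frac43h_0(r_n),\qquad\sum_{k\le n}\frac{|\gamma_{r_k}|}{r_k}\le\frac{2|\gamma_{r_n}|}{r_n}+2\bar\Pi(r_n).$$
For the second bound we used $|\gamma_{r_k}|\le|\gamma_{r_n}|+\int_{r_n<|x|\le r_k}|x|\,\Pi(dx)$. Thus $S_n\le4h(r_n)$.

Fix $A,N>0$. If $0<K(r_k)\le N$, then
$$e^{-AR_k}\le CR_k^{-2}\le CK(r_k)/S_k^2.$$
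The right-hand side is summable, because $K(r_k)/S_k^2\le1/S_{k-1}-1/S_k$ once $S_{k-1}>0$. If $K(r_k)=0$, then $e^{-AR_k}=0$. Therefore
$$\sum_{k:\,K(r_k)>N}e^{-AR_k}=\infty\qquad\text{for all }A,N>0.\tag{4.14}$$
In particular, $H(0+)=\infty$.

*Step 3: points at which halving the radius is costly.* Given $\varepsilon\in(0,1/2]$, choose an integer $l\ge1$ such that $A:=2^l$ satisfies $4e^{-\kappa A}<\varepsilon^{l+2}$. For each $k$ with $K(r_k)>A/\varepsilon$, put $t:=A/K(r_k)<\varepsilon$. By Lemma 4.5,
$$p(t,2^{l+1}r_k)\ge\tfrac12e^{-AR_k},\qquad p(t,r_k/2)<\varepsilon^{l+2}\,p(t,2^{l+1}r_k).$$
So there is a largest $i\in\{0,\dots,l+1\}$ with $p(t,2^{i-1}r_k)\le\varepsilon\,p(t,2^ir_k)$. For $\rho:=2^ir_k$ we obtain
$$p(t,\rho/2)\le\varepsilon\,p(t,\rho),\qquad p(t,\rho)\ge\tfrac12\varepsilon^{l+1}e^{-AR_k}.$$

By (4.14), the sum of these numbers $p(t,\rho)$ diverges when $k$ runs through some residue class modulo $l+3$. Within such a class, successive radii $\rho$ decrease by a factor of at least $4$. We can thus select finitely many of these pairs $(t,\rho)$, with radii as small as we wish, such that $\sum p(t,\rho)\in[1,2]$.

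Doing this successively for $\varepsilon=\frac12,\frac14,\dots$ produces a sequence $(t_n,\rho_n)$ with $t_n\to0$, $\rho_{n+1}\le\rho_n/4$, and
$$\sum_np(t_n,\rho_n/2)<\infty,\qquad\sum_n\mathbb P(\rho_n/2<\|X\|_{t_n}\le\rho_n)=\infty.\tag{4.15}$$
Define
$$b(t):=\max\{\rho_n:\ t_n\le t\}.$$
This function is positive and non-decreasing, and the maximizing index tends to infinity as $t\to0$. The first part of (4.15) and the Borel–Cantelli lemma give $\liminf_{t\to0}\|X\|_t/b(t)\ge1/2$ a.s.

*Step 4: $I(6b)=\infty$.* Let $t,r>0$ and $u:=\frac18(1/t+H(r))^{-1}$. Then $u<t$ and $p(u,r)\ge1/2$. For $\rho\le r$, (4.2), (4.1) and (4.5) give
$$p(t,\rho)\le p(u,\rho)\,p(t-u,2r)\le4e^{-\kappa uH(\rho)}\,p(t,3r).$$
Since $H$ is non-increasing, it follows that for all $y>0$,
$$\mathbb P\big(H(\|X\|_t)>y,\ 0<\|X\|_t\le r\big)\le4e^{-\kappa uy}\,p(t,3r).$$
Integrating over $y$ yields
$$\mathbb E\big[H(\|X\|_t);\ 0<\|X\|_t\le r\big]\le\frac{32}{\kappa}\Big(\frac1t+H(r)\Big)p(t,3r).\tag{4.16}$$

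Now let $v_n:=1/(8H(\rho_n))$. Then $v_n\to0$ and $p(v_n,\rho_n)\ge1/2$. For $t\in[t_n,t_n+v_n]$ we have $b(t)\ge\rho_n$ and
$$\mathbb P(\rho_n/2<\|X\|_t\le2\rho_n)\ge\tfrac12\,\mathbb P(\rho_n/2<\|X\|_{t_n}\le\rho_n).$$
The intervals $(\rho_n/2,2\rho_n]$ are disjoint, and $H\ge1/(64v_n)$ on the $n$-th of them. Hence, for large $n_0$, (4.15) gives
$$\int_0^1\mathbb E\big[H(\|X\|_t);\ 0<\|X\|_t\le2b(t)\big]\,dt\ge\frac1{128}\sum_{n\ge n_0}\mathbb P(\rho_n/2<\|X\|_{t_n}\le\rho_n)=\infty.$$
By (4.16) with $r=2b(t)$, we conclude that $I(6b)=\infty$.

By Theorem 2.1 and Step 3, $\liminf_{t\to0}\|X\|_t/b(t)$ is a.s. a constant in $[1/2,6]$. Multiplying $b$ by this constant gives (1.1). ∎

**Proof of Proposition 2.1.** Put $\phi_r:=\Lambda_r-\bar\Pi(r)$. Then
$$\phi_r(z)-\frac{\Lambda_r''(z)}{r^2}=\gamma z+\sigma^2\Big(\frac{z^2}{2}-\frac1{r^2}\Big)+\int\Big(e^{zx}\Big(1-\frac{x^2}{r^2}\Big)_+-1-zx\mathbf 1_{|x|\le1}\Big)\Pi(dx).$$
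This expression is non-decreasing in $r$, so $Q$ is non-increasing in $r$. It is also convex in $z$. For symmetric $X$ it is even in $z$, so the supremum defining $Q$ is attained at $z=0$ and equals $th(r)$.

Let $Z=X^{(r)}$, and let $\mathbb P^z$ be the Esscher transform with density $e^{zZ_t-t\Lambda_r(z)}$. Under $\mathbb P^z$, the process $Z$ is a Lévy process on $[0,t]$ with jumps bounded by $r$. Its mean per unit time is $\Lambda_r'(z)$ and its variance per unit time is $\Lambda_r''(z)$. By (4.3),
$$p(t,\rho)\ge e^{t\phi_r(z)}\,\mathbb E^z\big[e^{-zZ_t};\ \|Z\|_t\le\rho\big],\qquad\text{with equality if }2\rho\le r.\tag{4.17}$$

*Upper bound.* Take $r=2\rho$ and $r'=r/\sqrt\kappa$. Apply (4.5) to $Z$ under $\mathbb P^z$, at radius $r$. For every $z$, (4.17) gives
$$p(t,\rho)\le2\exp\Big(t\phi_r(z)-\frac{t\Lambda_r''(z)}{r'^2}+\rho|z|\Big)\le2\exp\Big(t\phi_{r'}(z)-\frac{t\Lambda_{r'}''(z)}{r'^2}+r'|z|\Big).$$
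The second inequality holds because $\int_{r<|x|\le r'}e^{zx}(1-x^2/r'^2)\,\Pi(dx)\ge0$. Optimizing over $z$ proves the upper bound with $C_0=2/\sqrt\kappa$.

*Lower bound.* We show that $p(t,11r)\ge e^{-Q(t,r)}$. Consider the function $z\mapsto t\phi_r(z)+6r|z|$. If it has no minimizer, it is bounded above along a sequence with $|z|\to\infty$. Then $Q(t,r)=\infty$, and there is nothing to prove.

Otherwise let $z$ be a minimizer. Then
$$t|\Lambda_r'(z)|\le6r,\qquad tz\Lambda_r'(z)=-6r|z|.$$
Put $Y_s:=Z_s-s\Lambda_r'(z)$ and $v:=\Lambda_r''(z)$. On $\{\|Y\|_t\le5r\}$ we have $\|Z\|_t\le11r$ and $-zZ_t\ge r|z|$. By (4.17), it therefore suffices to prove
$$\mathbb P^z(\|Y\|_t\le5r)\ge e^{-tv/r^2}.\tag{4.18}$$

Consider the $C^2$ function $f(x):=(1-x^2/(25r^2))_+^3$. It satisfies $f''\ge-6/(25r^2)$ everywhere, and $f''(x)\ge0$ for $|x|\ge\sqrt5\,r$. Under $\mathbb P^z$, the process $Y$ is centred with jumps bounded by $r$. By Taylor's formula, its generator $\mathcal L$ satisfies
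$$\mathcal Lf(x)\ge\frac v2\min_{|y|\le r}f''(x+y).$$
Thus $\mathcal Lf(x)\ge0$ for $|x|\ge(\sqrt5+1)r$. For all other $x$, we have $\mathcal Lf(x)\ge-3v/(25r^2)$ and $f(x)>3/25$.

Hence $\mathcal Lf\ge-vr^{-2}f$ everywhere, and $e^{vs/r^2}f(Y_s)$ is a submartingale starting at $1$. Stop it when $Y$ leaves $[-5r,5r]$. Since $f$ vanishes at the exit position and $f\le1$, we obtain (4.18). ∎

**Proof of Corollary 2.2.** By Proposition 2.1 and (4.4), $I(11ab)=\infty$ for $a>a_*$, and $I(ab/C_0)<\infty$ for $a<a_*$. Apply Theorem 2.1. ∎
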